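\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\x}{\times}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A Short Proof of Kirkup's Theorem on $3\times 3$ Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without machine computation, of Kirkup's classification
of the minimal primes over the ideal of $3\x3$ permanents of a generic matrix.
One argument treats all sizes and all characteristics other than $2$. It also
finds an additional family of minimal primes in characteristic $3$. We include
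a proof in a few lines of Kirkup's result that the maximal permanents of a
$d\x(2d-1)$ matrix generate an ideal containing a monomial, provided $d!$ is
invertible.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions}

Let $k$ be a field and $M_{m,n}=(x_{i,j})$ a matrix of indeterminates. We write
$I_d(m,n)\subset S=k[x_{i,j}]$ for the ideal generated by its $d\x d$
subpermanents. In characteristic $2$ this is a determinantal ideal, hence
prime, so we assume throughout that $\chara k\neq2$.

A \emph{line} of a matrix is a row or a column. The \emph{support} of a vector
is the set of positions of its nonzero entries, and its \emph{weight} is their
number. A line is \emph{critical} if the matrix that remains after deleting it
has no nonzero $2\x2$ subpermanent.

For a prime $\p\subset S$, let $M(\p)$ be the image of $M_{m,n}$ over the
fraction field of $S/\p$. Then $\p$ contains an ideal exactly when $M(\p)$
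satisfies the equations in that ideal. We may therefore study primes by
studying individual matrices over fields.

\subsection{Background}

Laubenbacher and Swanson \cite{LS} found the minimal primes over $I_2(m,n)$,
and Kirkup \cite{K} found those over $I_3(m,n)$. Kirkup makes separate case
analyses for the sizes $3\x5$ and $4\x4$, using inclusion--exclusion relations
and rank conditions on auxiliary matrices of permanents. His decomposition of
$I_3(3,4)$, which contains an exceptional prime $J_3$, is a machine computation
over $\mathbb Q$. (Our references are to the arXiv version of \cite{K}.)

Later work has concentrated on dimension. Boralevi, Carlini, Micha\l ek and
Ventura \cite{BCMV} computed the codimension of the ideals of maximal
permanents for $d\le5$. Xie \cite{X} determined the dimension of every
$I_d(m,n)$ and showed that $I_d(d,d+1)$ is a radical complete intersection.
Sheshadri \cite{S} showed by hand that $I_3(4,4)$ defines a set of dimension
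$8$ over $\mathbb C$. As we do, he scales one row to consist of zeros and ones
and considers its support. These results do not give the list of minimal
primes over $I_3(m,n)$, and we do not assume any of them. Ingredients that we
share with these papers are credited where they appear.

\subsection{Overview}

The main result is Theorem \ref{main}, the list of minimal primes over
$I_3(m,n)$. The simplification comes from setting aside at the start the
matrices with a zero line or a critical line. In any other matrix with at
least four rows and four columns, each line has either two nonzero entries or
no zero entry. After that, little is left to check.

Section \ref{multi} contains the one lemma and two identities on which the
argument rests. Section \ref{mon}, which is independent of the others, treats
the monomials in $I_d(d,2d-1)$. In Section \ref{mat} we classify the matrices
of all sizes at once. In Section \ref{34} a linear change of variables replaces
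the machine computation for $I_3(3,4)$. Section \ref{mn} assembles the list.

\section{The Multilinearity of the Permanent}\label{multi}

Let $K$ be a field with $\chara K\ne2$. For $y,z\in K^r$, let $yz$ be the
vector with coordinates $y_az_b+y_bz_a$ for $a<b$. These are the $2\x2$
subpermanents of the matrix with columns $y,z$. The product $yz$ is symmetric
and bilinear. The next two statements are well known; see \cite{LS} and
\cite[Lemma 4.2]{GGK}.

\begin{lemma}\label{ann}
If $y,z\neq0$ and $yz=0$, then $y$ and $z$ have the same support, and it has at
most two elements.
\end{lemma}
\begin{proof}
If $y_a\ne0=z_a$, then $y_az_b=0$ for all $b$, so $z=0$. By symmetry the
supports agree. On the support the ratios $z_a/y_a$ are nonzero and any two of
them sum to zero. As $2\neq0$, there cannot be three of them.
\end{proof}

\begin{corollary}\label{two}
A matrix whose $2\x2$ subpermanents vanish is supported on a line or on a
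$2\x2$ block.
\end{corollary}
\begin{proof}
If it is not supported on a line, it has two nonzero columns and two nonzero
rows. Apply Lemma \ref{ann} to the columns and then to the rows.
\end{proof}

Now let $M$ be a matrix over $K$ whose $3\x3$ subpermanents vanish, and choose
a row $\ell=(\ell_1,\dots,\ell_n)$. Scaling columns by nonzero scalars affects
none of the properties we consider, so we take each $\ell_j$ to be $0$ or $1$.
Let $c_j$ be column $j$ with the entry $\ell_j$ deleted. Expansion along $\ell$
gives
\begin{equation}\label{e1}
\ell_i\,c_jc_p+\ell_j\,c_ic_p+\ell_p\,c_ic_j=0\qquad(i,j,p\text{ distinct}).
\end{equation}
Suppose that $\ell=(1,\dots,1)$, and take four indices $i,j,p,q$. Add the three
instances of \eqref{e1} that involve $i$, subtract the fourth, and divide by
$2$. The result is
\begin{equation}\label{e2}
c_i(c_j+c_p+c_q)=0\qquad(i,j,p,q\text{ distinct}).
\end{equation}
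This is a case of \cite[Lemma 2.1]{X}, and equivalent relations appear in
\cite{K}. Written as a product, it can be fed directly into Lemma \ref{ann}.

\section{Monomials in $I_d(d,2d-1)$}\label{mon}

The following result is proved in \cite{K} by inclusion--exclusion. We use
instead the standard description of permanents by variables of square zero.

\begin{proposition}\label{mono}
Let $\alpha$ be a set of $d-1$ columns of $M_{d,2d-1}$, and let $A_\alpha$ be
the subpermanent on these columns and the rows $2,\dots,d$. Then
$$d!\,A_\alpha\prod_{j\notin\alpha}x_{1,j}\in I_d(d,2d-1).$$
If $d!\neq0$ in $k$, then $I_d(d,2d-1)$ contains the product of all the
$x_{i,j}$.
\end{proposition}
\begin{proof}
In $S[t_1,\dots,t_{2d-1}]/(t_1^2,\dots,t_{2d-1}^2)$ put
$r_i=\sum_jx_{i,j}t_j$. The coefficients of $r_1\cdots r_d$ are the maximal
permanents. Write $r_1=y+z$, where $y$ is the sum of the terms with
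$j\in\alpha$. Since $y^d=0$, the element $z^d=z^d-(-y)^d$ is a multiple of
$r_1$. So the coefficients of $z^dr_2\cdots r_d$ lie in $I_d(d,2d-1)$. As
$z^d=d!\prod_{j\notin\alpha}x_{1,j}t_j$, the coefficient of
$t_1\cdots t_{2d-1}$ is the displayed polynomial.

If $d!\ne0$, it follows that $\prod_jx_{1,j}$ multiplies the ideal generated by
the $A_\alpha$ into $I_d(d,2d-1)$. By induction on $d$, that ideal contains the
product of the entries in rows $2,\dots,d$.
\end{proof}

\section{Matrices Whose $3\x3$ Permanents Vanish}\label{mat}

In this section $M$ is an $m\x n$ matrix over $K$ that has no zero line and
whose $3\x3$ subpermanents vanish. If $M$ has no critical line, then clearly
$m,n\ge3$.

\begin{lemma}\label{weights}
Suppose that $M$ has no critical line.
\begin{enumerate}
\item[(i)] Every line has weight at least $2$.
\item[(ii)] If a row of weight at least $3$ has a zero entry, then $m=3$ and
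the other two rows have no zero entry. The same holds with rows and columns
exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it is enough to consider a row $\ell$.

(i) If $\ell_i$ is its only nonzero entry, then \eqref{e1} gives $c_jc_p=0$ for
all distinct $j,p\neq i$. So column $i$ is critical.

(ii) Let $\ell_i=0$. By \eqref{e1}, $c_ic_j+c_ic_p=0$ for distinct $j,p$ in the
support of $\ell$. There are at least three such indices, so $c_ic_j=0$ for
each of them. For $j\ne i$ outside the support, \eqref{e1} with $p$ in the
support also gives $c_ic_j=0$. All the $c_j$ are nonzero by (i), so by Lemma
\ref{ann} they have a common support of size at most $2$. Since $M$ has no zero
row, this support consists of all the rows other than $\ell$.
\end{proof}

\begin{thm}\label{class}
Suppose that $m\le n$. Up to permuting rows and columns, one of the following
holds.
\begin{enumerate}
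\item[(a)] $M$ has a critical line.
\item[(b)] $M$ is $3\x3$ or $3\x4$.
\item[(c)] $M$ is the direct sum of two $2\x2$ matrices of permanent zero.
\item[(d)] $\chara K=3$, $m\ge4$, and $M$ has rank one.
\item[(e)] $\chara K=3$, $m=3$, $n\ge5$, and all columns but at most one are
multiples of a vector with no zero entry.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that (a) and (b) fail. Then $n\ge4$ and Lemma \ref{weights} applies.

Suppose first that every row has weight $2$. Counting nonzero entries shows
that $m=n$ and that every column has weight $2$. Take $\ell=(1,1,0,\dots,0)$.
By \eqref{e1}, $c_ic_j=0$ for $3\le i<j$, so columns $3,\dots,n$ are all
supported on the same two rows. These rows have weight $2$, so $n=4$ and $M$ is
a direct sum of two $2\x2$ blocks. One block has permanent zero because
$c_3c_4=0$, and so does the other by symmetry. This is (c).

Otherwise, by Lemma \ref{weights}, some row has no zero entry. We take
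$\ell=(1,\dots,1)$, so that \eqref{e2} holds.

\smallskip
\emph{The case $m\ge4$.} Since $n\neq3$, Lemma \ref{weights} for columns shows
that each $c_j$ has weight $1$ or $m-1$. If all had weight $1$, we could choose
$c_i,c_j,c_p$ with three different supports. The three terms of \eqref{e1}
would then be nonzero with disjoint supports, which is impossible. So $c_1$,
say, has weight at least $3$. By \eqref{e2} and Lemma \ref{ann},
$c_j+c_p+c_q=0$ for all distinct $j,p,q>1$. Hence
$$c_j(c_1-c_j)=c_j(c_1+c_p+c_q)=0.$$
If $c_j\ne c_1$, then by Lemma \ref{ann} the vectors $c_j$ and $c_1-c_j$ are
supported on the same two rows, and so is their sum $c_1$. This is false.
Therefore every $c_j$ equals $c_1$, and $3c_1=0$. This is (d).

\smallskip
\emph{The case $m=3$, $n\ge5$.} Now the product is a nondegenerate bilinear
form on $K^2$. Subtracting two instances of \eqref{e2} gives $c_ic_j=c_ic_p$
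for distinct $i,j,p$. So all products $c_ic_j$ with $i\ne j$ have the same
value $\gamma$. We have $\gamma\neq0$ because $\ell$ is not critical, and
$3\gamma=0$ by \eqref{e1}.

Two of the $c_j$ that are proportional are equal, since they have the same
nonzero product with a third. Thus if $c_i\ne c_j$, they form a basis of $K^2$,
and the remaining $c_p$ all coincide, being determined by
$c_ic_p=c_jc_p=\gamma$. Suppose that $c_1\ne c_2$. Then $c_3=\dots=c_n$. One of
$c_1,c_2$, say $c_1$, differs from $c_3$, and so $c_2=c_4$. In any case all the
$c_j$ but at most one equal a single vector $c$. It has no zero entry because
$cc=\gamma\neq0$. This is (e).
\end{proof}

\section{The Ideal $I_3(3,4)$}\label{34}

Let $I=I_3(3,4)=(P_1,\dots,P_4)$, where $P_j$ is the permanent that omits
column $j$. Let $R_i$ be generated by row $i$, and let $C_j$ be generated by
column $j$ together with $P_j$. A generic permanent is irreducible over every
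field, so these seven ideals are primes of height $4$ containing $I$.

\begin{proposition}\label{34primes}
The minimal primes over $I$ are the $R_i$, the $C_j$, and one further prime
$\q$, also of height $4$. The matrix $M(\q)$ has no zero entry and no two
proportional columns.
\end{proposition}
\begin{proof}
Let $\p$ be a minimal prime over $I$. By Krull's theorem $\dim S/\p\ge8$. If
$M(\p)$ has a zero line, then $\p$ is some $R_i$ or $C_j$, so assume it has
none. By Corollary \ref{two}, a critical row would give $\dim S/\p\le4+3$, and
a critical column would give $\dim S/\p\le3+3$. So Lemma \ref{weights} applies.
There are at least $8$ nonzero entries, so some row has weight at least $3$,
and therefore some row has no zero entry.

We now find the minimal primes that contain no entry of the first row. Invert
those entries and divide each column by its first entry. This reduces us to the
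ideal $I'\subset k[u_1,\dots,u_4,v_1,\dots,v_4]$ of maximal permanents of the
matrix with rows $(1,1,1,1)$, $u$, $v$. Put $U=\sum u_i$ and $V=\sum v_i$. The
computation that gave \eqref{e2} reads
$$\sum_jP_j-2P_i=2u_i(V-v_i)+2v_i(U-u_i)=UV-(U-2u_i)(V-2v_i).$$
The linear map $z_i\mapsto\sum_jz_j-2z_i$ in four variables is invertible,
since its square is multiplication by $4$. So the displayed polynomials
generate $I'$, and we may use $a_i=U-2u_i$ and $b_i=V-2v_i$ as coordinates.
With $A=\sum a_i=2U$ and $B=\sum b_i=2V$, we obtain
$$I'=(4a_ib_i-AB:\ 1\le i\le4).$$

Suppose a minimal prime over $I'$ contains some $a_i$. Then it contains $AB$
and every $a_jb_j$, so it contains $a_j$ or $b_j$ for each $j$. Its height is
at most $4$, so it is generated by four such variables. Since it contains $AB$,
it is $(a_1,\dots,a_4)$, which corresponds to $R_2$.

To find the others, invert the $a_i$ and put $t=AB/4$. Then $b_i=t/a_i$, and
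the one remaining relation is $4t=tA\sum1/a_i$. The localized quotient ring is
therefore
\begin{equation}\label{chart}
k[a_1^{\pm1},\dots,a_4^{\pm1},t]/(th),\qquad h=e_1e_3-4e_4,
\end{equation}
where the $e_i$ are the elementary symmetric functions of $a_1,\dots,a_4$. The
factor $t$ corresponds to $R_3$.

The quartic $h$ is irreducible, by a discriminant argument that also appears in
\cite{S}. If $s_1,s_2,s_3$ are the elementary symmetric functions of
$a_1,a_2,a_3$, then
$$h=s_2a_4^2+(s_1s_2-3s_3)a_4+s_1s_3.$$
The coefficients are coprime, since the irreducible quadric $s_2$ does not
divide $s_1s_3$. The discriminant is $(s_1s_2-s_3)(s_1s_2-9s_3)$. Its first
factor is $(a_1+a_2)(a_1+a_3)(a_2+a_3)$, and the second differs from the first
by $8s_3$. So $a_1+a_2$ divides the discriminant exactly once, and the
discriminant is not a square.

Thus exactly one minimal prime $\q$ contains no $R_i$ and no entry of the first
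row, and it has height $4$. The linear forms $u_i=(A-2a_i)/4$ and
$u_i-u_j=(a_j-a_i)/2$ are not divisible by $h$. So the second row of $M(\q)$
has no zero entry, and no two columns are proportional. By uniqueness, $\q$ is
preserved by exchanging the last two rows, so $M(\q)$ has no zero entry at all.
The same uniqueness statement for the second or third row must then produce the
same prime $\q$. Hence $\p=\q$.

Finally, all minimal primes have height $4$, so the $R_i$ and $C_j$ are indeed
minimal.
\end{proof}

Kirkup defines $J_3$ by generators. The four permanents are linear in row $i$;
let $g_i$ be the determinant of their $4\x4$ coefficient matrix. The three
permanents other than $P_j$ are linear in column $j$; let $f_j$ be the
determinant of their $3\x3$ coefficient matrix. Then
$$J_3=I+(f_1,\dots,f_4,g_1,g_2,g_3).$$
By Cramer's rule $x_{i,j}f_j$ and $x_{i,j}g_i$ lie in $I$, so $J_3\subset\q$.

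This inclusion is all that Kirkup's statement of the classification requires.
For completeness we also prove the equality, which he obtained by computer over
$\mathbb Q$. We use the following standard fact (\cite{N}; see
\cite[\S2.3]{BH}). If $y_1,\dots,y_r$ and $z_1,\dots,z_r$ are regular sequences
of forms in a polynomial ring and $y_i=\sum_jw_{i,j}z_j$, then
$(y):(z)=(y)+(\det(w_{i,j}))$.

\begin{proposition}\label{J3}
The ideal $I$ is a radical complete intersection, and $J_3=\q$.
\end{proposition}
\begin{proof}
The first assertion is a special case of \cite[Theorem 1.3]{X}, but it is
quickly checked here. Since $I$ has height $4$, it is a complete intersection,
and $T=S/I$ is Cohen--Macaulay of dimension $8$. So it suffices to show that
$T$ is reduced at each minimal prime. At $\q$ and $R_3$, and hence by symmetry
at every $R_i$, this is visible in \eqref{chart}. The matrix
$$\begin{pmatrix}1&1&0&0\\0&1&1&0\\-1&0&1&0\end{pmatrix}$$
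is a zero of $C_4$ at which $f_4=\pm4$. So $f_4\notin C_4$, while
$f_4C_4\subset I$. Thus $I$ and $C_4$ agree locally at $C_4$, and likewise for
each $C_j$.

Let $\p_1,\dots,\p_7$ be the $R_i$ and $C_j$, and let $\fa$ be their
intersection. Then $I=\fa\cap\q$, so $\q=I:\fa$. The fact quoted above gives
$I:R_i=I+(g_i)$ and $I:C_j=I+(f_j)$, so $J_3=\sum_s(I:\p_s)$. Consider the
exact sequence
$$0\longrightarrow S/\fa\longrightarrow\bigoplus_sS/\p_s\longrightarrow
N\longrightarrow0.$$
The module $N$ is supported on matrices with two zero lines, so
$\dim N\le6=\dim T-2$. As $T$ is Cohen--Macaulay, $\Ext^1_T(N,T)=0$. Applying
$\Hom_T(-,T)$, we see that the summation map
$\bigoplus_s(I:\p_s)/I\to(I:\fa)/I$ is onto. This says that $J_3=\q$.
\end{proof}

\section{The Ideals $I_3(m,n)$}\label{mn}

Let $m,n\ge3$. We describe some irreducible varieties of $m\x n$ matrices,
keeping Kirkup's names for the first five types. Entries not mentioned are
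zero. Each type includes all choices of rows and columns. It also includes the
transposed varieties, for which the conditions on $m$ and $n$ are exchanged.

\begin{itemize}
\item[(1)] Two arbitrary rows, if $n\ge4$. Also an arbitrary row and an
arbitrary column, if $m,n\ge4$.
\item[(2)] An arbitrary row and, in two other rows, a $2\x2$ block of permanent
zero, if $n\ge5$.
\item[(3)] A $3\x3$ block of permanent zero.
\item[(3A)] A $3\x4$ block on which $J_3$ vanishes, if $n\ge4$.
\item[(2,2)] Two $2\x2$ blocks of permanent zero with no line in common, if
$m,n\ge4$.
\end{itemize}
When $\chara k=3$ we add two more types.
\begin{itemize}
\item[(R)] The matrices of rank at most one, if $m,n\ge4$.
\item[(E)] If $n\ge5$, the closure of the set of matrices supported on three
rows in which $n-1$ columns are multiples of a vector $(y_1,y_2,y_3)$ and the
other column is $(y_1z_1,y_2z_2,y_3z_3)$, with $z_1+z_2+z_3=0$.
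\end{itemize}

For the first five types, the prime ideal is generated by the entries that
vanish, together with the stated permanents or $J_3$. For (R) it is the ideal
of $2\x2$ minors. Type (E) is irreducible because it is the closure of the
image of an affine space.

All these primes contain $I_3(m,n)$. For (3) and (3A) this is clear. For (1),
(2) and (2,2), any three nonzero rows include two whose $2\x2$ subpermanents
all vanish. For (R) and (E), each $3\x3$ subpermanent is a multiple of $6$ or
of $z_1+z_2+z_3$.

\begin{thm}\label{main}
Let $m,n\ge3$. If $\chara k\ne2,3$, the minimal primes over $I_3(m,n)$ are
exactly the primes of types {\rm(1), (2), (3), (3A)} and {\rm(2,2)}. If
$\chara k=3$, they are exactly these and the primes of types {\rm(R)} and
{\rm(E)}.
\end{thm}
\begin{proof}
Let $\p\supset I_3(m,n)$ be prime. We show that $M=M(\p)$ lies on a listed
variety. We may assume that $M\neq0$, and we may transpose at any point.

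Call $M$ \emph{small} if it has at most three nonzero rows and at most four
nonzero columns. A small matrix is supported on a $3\x3$ or a $3\x4$ block. By
Propositions \ref{34primes} and \ref{J3}, it lies on a variety of type (1), (3)
or (3A).

In general, delete the zero lines of $M$ and apply Theorem \ref{class}. In case
(b), $M$ is small. Cases (c), (d) and (e) give types (2,2), (R) and (E). In
case (e), the condition $z_1+z_2+z_3=0$ is the vanishing of a permanent that
uses the exceptional column. In case (a), Corollary \ref{two} shows that up to
transposition $M$ consists of two rows, or a row and a $2\x2$ block of
permanent zero, or a row and a column. In the first two situations $M$ is small
if $n\le4$, and lies on a variety of type (1) or (2) otherwise. The third gives
type (1) if $m,n\ge4$. If $m=3$ or $n=3$, it is a special case of the second
situation or of its transpose.

It remains to show that an inclusion $Y\subset Z$ between listed varieties is
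an equality. Transpose so that $Z$ is as displayed in the list, and let $M$ be
the generic matrix of $Y$. If $Z$ has type (3) or (3A), then $M$ is small.
Every listed variety with small generic matrix has dimension $8$, so $Y=Z$. For
any other $Z$, the matrix $M$ inherits the property in the following table.

\begin{center}
\begin{tabular}{ll}
$Z$ & property of $M$\\ \hline
two rows & at most two nonzero rows\\
row and column & no $2\x2$ block of nonzero entries\\
(2) & at most three nonzero rows, at most one of weight $\ge3$\\
(2,2) & no line of weight $\geq3$\\
(R) & rank at most one\\
(E) & at most three nonzero rows, and rank at most one\\
 & after deleting a suitable column
\end{tabular}
\end{center}

\noindent
Comparing with the list, and using the last sentence of Proposition
\ref{34primes} for type (3A), we see that each property forces $Y$ to be
obtained from $Z$ by permuting rows and columns. So $\dim Y=\dim Z$ and $Y=Z$.
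\end{proof}

\section{Conclusion}

Theorem \ref{main} contains Kirkup's results on the minimal primes over
$I_3(3,5)$, over $I_3(4,4)$, and over $I_3(m,n)$ for $m,n\ge4$. Propositions
\ref{34primes} and \ref{J3} extend his decomposition of $I_3(3,4)$ from
$\mathbb Q$ to every field of characteristic other than $2$.

Two details of the list should be compared with \cite{K}. First, type (E)
appears there only implicitly, in the $3\x5$ case. Theorem \ref{main} shows
that it occurs whenever $\max(m,n)\ge5$, and that with (R) it completes the
list in characteristic $3$. Second, it is remarked in \cite{K} that all primes
of the first five types are minimal when $m,n\ge4$. For type (2) the condition
$n\ge5$ cannot be dropped. When $n=4$, an arbitrary row and a $2\x2$ block of
permanent zero form a variety of dimension $7$ inside a $3\x4$ block, and this
variety lies in a component of type (3A).

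\end{document}
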